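\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\map}{map}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill$\triangleleft$}

\title[The motivic Hopf invariant one differentials]{Squaring a sum \\ and the motivic Hopf invariant one differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balderrama--Culver--Quigley that $d_2(h_{a+1}) = (h_0+\rho h_1)h_a^2$ in the motivic Adams spectral sequence over every field of characteristic other than $2$.

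We compute the differential directly in the cosimplicial Adams resolution, by expanding the square of a sum of three terms and recording which nullhomotopies of $2$ cancel the cross terms. The argument treats all fields and all $a\geq 2$ at once. It needs neither a computation of the motivic $E_2$-page nor any previously known Adams differential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $1$-line of an Adams spectral sequence records how Steenrod operations can act on a complex with two cells. Classically this line is spanned by classes $h_a$, and Adams' solution of the Hopf invariant one problem \cite{Ada60} is expressed by the differentials $d_2(h_{a+1}) = h_0h_a^2$, which are nonzero for $a\geq 3$.

Over a field $F$ of characteristic other than $2$, there is the \textit{motivic Adams spectral sequence} of Morel \cite{Mor99} and Dugger--Isaksen \cite{DI10}. Its $E_2$-page $\Ext_F$ is the cohomology of the mod $2$ motivic Steenrod algebra. This page again contains classes $h_a$, but it also contains the mod $2$ Milnor $K$-theory of $F$, and in particular the class $\rho$ of $-1$. There is therefore more room for a differential on $h_{a+1}$. Its exact value was found by Balderrama--Culver--Quigley \cite[Theorem A]{BCQ21}, and our purpose is to give a simpler proof of their theorem.

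\begin{thmx}[Theorem \ref{thm:hopf}]\label{thmx:hopf}
Let $F$ be any field of characteristic other than $2$. In the $F$-motivic Adams spectral sequence we have
\[
d_2(h_{a+1}) = (h_0+\rho h_1)h_a^2
\]
for all $a\geq 2$, and this class is nonzero when $a\geq 3$.
\tqed
\end{thmx}

The proof in \cite{BCQ21} adapts an induction of Wang \cite{Wan67}, whose classical form is the subject of a recent note of May \cite{May26}. The possible targets are listed by means of the motivic lambda algebra, and a Hasse principle reduces the problem to finite fields, $\Q_p$ and $\R$. The two base cases use the Hopf map $\sigma$ and the Kervaire class $\theta_4$, and the inductive step uses a nonvanishing result on the classical $4$-line. We use none of these. Instead, we prove the following formula at the level of cochains.

\begin{thmx}[Theorem \ref{thm:square}]\label{thmx:square}
If $x\in\Ext_F$ has filtration $1$, odd stem and even weight, then
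\[
d_2(\Sq^0x) = (h_0+\rho h_1)x^2.
\]
\tqed
\end{thmx}

The idea is as follows. The operation $\Sq^0$ squares a cocycle, and the result is a cocycle because $(u+v)^2 = u^2+v^2$ modulo $2$. To realize this identity by a path, one must choose a nullhomotopy of $2$. If $H$ represents mod $2$ motivic cohomology, then each factor of $H\otimes\cdots\otimes H$ supplies one. Now $d_2$ compares the two ways of expanding $(u+v+z)^2$. They agree, except that one cancels $2vz$ using the first factor of $H$, and the other cancels it using the second. The difference between these two nullhomotopies of $2$ represents $h_0+\rho h_1$.

We add two remarks, on earlier work and on the range of $a$.

\begin{remark}
The principle that commutativity forces differentials on algebraic Steenrod operations is not new. It goes back to Adams' proof of $d_2(h_4) = h_0h_3^2$ \cite{Ada58}, and was developed by Kahn, Milgram, M\"akinen and Bruner. The classical analogue of Theorem \ref{thmx:square} is a case of Bruner's formulas \cite[Chapter VI]{BMMS86}; see Burklund--Xu \cite{BX23} for a synthetic account of these. The closest motivic result is due to Tilson \cite[Theorem 1.1]{Til17}. It includes Theorem \ref{thmx:square} when $F=\R$ and $x$ is a permanent cycle, and so reaches $d_2(h_{a+1})$ for $a\leq 3$. Bruner and Tilson work with extended powers of Adams towers and with attaching maps in projective spaces. Our argument replaces these by a calculation in fundamental groupoids, which does not require $x$ to survive. The use of groupoids of homotopies to compute $d_2$ is familiar from the work of Baues \cite{Bau06}.
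\tqed
\end{remark}

\begin{remark}
The statement in \cite{BCQ21} gives no lower bound for $a$, and the proof there treats $a\geq 3$. The range $a\geq 2$ is the largest possible. For $a=0$ the two sides have different weights. For $a=1$ and $F=\R$, the class $h_2$ is a permanent cycle \cite{DI13}, while $(h_0+\rho h_1)h_1^2 = \rho h_1^3$ is nonzero by \cite[Theorem 4.1]{DI17}.
\tqed
\end{remark}

\subsection{Brief overview}

Section \ref{sec:prelim} states the standard facts that we use and writes $d_2$ as a difference of two paths. Section \ref{sec:square} proves Theorem \ref{thmx:square}. Section \ref{sec:hopf} specializes to the classes $h_a$ and checks that the target is nonzero.

\subsection{Conventions}

The following notation is fixed throughout.
\begin{enumerate}
\item $F$ is a field of characteristic other than $2$. We work in the symmetric monoidal $\infty$-category of motivic spectra over $F$, and $\map$ denotes the ordinary spectrum of maps between two objects.
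\item $H$ is the mod $2$ motivic cohomology spectrum, which is an $\mathbb{E}_\infty$ ring \cite[Section 2.3]{HKO17}.
\item $\Ext_F^{s,f,w}$ is the part of $\Ext_F$ in stem $s$, filtration $f$ and weight $w$.
\item If $y$ lies in degree $k$ of a cosimplicial object, then $y_{i_0\cdots i_k}$ is its image under the injection $[k]\to[n]$ with image $\{i_0<\cdots<i_k\}$. The value of $n$ will be clear from context.
\end{enumerate}

\section{Some preliminaries}\label{sec:prelim}

Nothing in this section is new. We recall the structure of the Adams resolution, and then describe its $d_2$-differential in the form that we need.

\subsection{The Adams resolution}\label{ssec:resolution}

Write $H^{[n]} = H^{\otimes(n+1)}$, with factors numbered $0,\ldots,n$. These form a cosimplicial $\mathbb{E}_\infty$ ring, whose tower of partial totalizations is the tower of quotients of the canonical Adams resolution \cite[Proposition 2.14]{MNN17}. Thus, up to a shift in degree, the weight $q$ part of the motivic Adams spectral sequence is the Bousfield--Kan spectral sequence of $\map(S^{p,q},H^{[\bullet]})$, for any $p$.

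We use the following results of Voevodsky \cite{Voe03b}, \cite[Sections 9, 12, 13]{Voe03a} and Hoyois--Kelly--{\O}stv{\ae}r \cite[Section 5]{HKO17}.

\begin{enumerate}
\item The ring $\M = \pi_{\ast,\ast}H$ is $k_\ast[\tau]$, where $k_n = K_n^M(F)/2$ has degree $(-n,-n)$ and $|\tau| = (0,-1)$.
\item The Hopf algebroid $\cA_\ast = \pi_{\ast,\ast}(H\otimes H)$ is
\[
\M[\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots]/(\tau_i^2+\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1}),
\]
with $|\tau_i| = (2^{i+1}-1,2^i-1)$ and $|\xi_i| = (2^{i+1}-2,2^i-1)$. Its two units agree on $k_\ast$ and differ by $\rho\tau_0$ on $\tau$. With $\xi_0=1$, the coproduct is
\[
\Delta\xi_n = \sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\xi_i,\qquad \Delta\tau_n = \tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\tau_i.
\]
The cosimplicial commutative $\F_2$-algebra $\pi_{\ast,\ast}H^{[\bullet]}$ is the unnormalized cobar complex of $\cA_\ast$.
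\item The Bockstein $\Sq^1$ and the operation $\Sq^2$ are dual to $\tau_0$ and $\xi_1$ in the monomial basis. On the cohomology of motivic spaces,
\[
\Sq^2(bc) = \Sq^2(b)c+b\Sq^2(c)+\tau\Sq^1(b)\Sq^1(c),
\]
and $\Sq^2(b) = b^2$ when $b\in H^{2,1}$. Moreover, $\Sq^1\tau = \rho$ and $\Sq^2\tau = 0$.
\end{enumerate}

The class $h_0$ is represented by the $1$-cocycle $\tau_0$, and $h_a$ for $a\geq 1$ by $\xi_1^{2^{a-1}}$. The product of the classes of three $1$-cocycles $b,c,e$ is represented by $b_{01}c_{12}e_{23}$. The operation $\Sq^0$ on $\Ext_F$ is induced by the Frobenius of $\pi_{\ast,\ast}H^{[\bullet]}$, so that $\Sq^0h_a = h_{a+1}$ for $a\geq 1$.

\subsection{Paths in a spectrum}\label{ssec:paths}

For a spectrum $X$, let $\Pi X$ be the fundamental groupoid of $\Omega^\infty X$. We call its morphisms \textit{paths}, and write $[u]\in\pi_0X$ for the component of an object $u$. Addition makes $\Pi X$ symmetric monoidal, and translation identifies the automorphism group of every object with $\pi_1X$. Two paths $p,q$ with the same endpoints therefore have a difference
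\[
\delta(p,q) = q^{-1}\circ p\in\pi_1X.
\]
This is additive with respect to both composition and addition of paths.

A map of spectra $X\otimes X'\to Y$ induces a product $\Pi X\times\Pi X'\to\Pi Y$, together with distributivity isomorphisms in each variable. A homotopy between two such maps induces a natural isomorphism which is \textit{biadditive}, meaning that it commutes with the distributivity isomorphisms. For parallel paths $p,q$ out of $u$ and $p',q'$ out of $u'$, we have
\begin{equation}\label{eq:product}
\delta(p\cdot p',q\cdot q') = \delta(p,q)[u']+[u]\delta(p',q'),
\end{equation}
because multiplication by a fixed object is induced by a map of spectra.

Any two ways of expanding a product of sums into its formally distinct monomials, using associativity and symmetry of addition and distributivity, give the same path. Indeed, in the universal case $X$ and $X'$ are finite sums of copies of the sphere, and both paths come from the same bijection of finite sets. We suppress these canonical paths from the notation, along with the canonical paths that express the cosimplicial identities and the compatibility of a map of spectra with addition.

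\subsection{A formula for \texorpdfstring{$d_2$}{d2}}

Let $Y^\bullet$ be a cosimplicial spectrum and $y\in\Pi Y^1$. Then $[y]$ is a cocycle exactly when there is a path $\beta\colon y_{02}\to y_{01}+y_{12}$ in $\Pi Y^2$. Such a path gives two paths $y_{03}\to y_{01}+y_{12}+y_{23}$ in $\Pi Y^3$, namely
\begin{equation}\label{eq:routes}
\beta' = (\beta_{012}+1)\circ\beta_{023},\qquad \beta'' = (1+\beta_{123})\circ\beta_{013}.
\end{equation}
The following is a low-dimensional case of the obstruction-theoretic description of the Bousfield--Kan spectral sequence; compare \cite{Bou89}.

\begin{lemma}\label{lem:d2}
Up to sign, the differential $d_2\colon H^1(\pi_0Y^\bullet)\to H^3(\pi_1Y^\bullet)$ sends the class of $[y]$ to the class of $\delta(\beta',\beta'')$.
\end{lemma}
\begin{proof}
We may form the partial totalizations using only the cofaces. On $E_1$-pages this replaces normalized cochains by all cochains, so it changes nothing from $E_2$ on. After suspending once and rectifying, we may compute with the cosimplicial space $Z^\bullet = \Omega^\infty\Sigma Y^\bullet$. A point of the $n$th stage of the tower is then a family of maps $f_k\colon\Delta^k\to Z^k$ for $k\leq n$, such that the faces of $f_k$ are the cofaces of $f_{k-1}$.

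Under $\Omega Z^n\simeq\Omega^\infty Y^n$, concatenation of loops corresponds to addition. Hence the basepoint, the loop $y$ and the triangle $\beta$ form a point of the second stage. By definition, $d_2$ of the class of $[y]$ is represented by the obstruction to lifting this point to the third stage. That obstruction is the element of $\pi_2Z^3 = \pi_1Y^3$ given by the map $\partial\Delta^3\to Z^3$ with faces $\beta_{123}$, $\beta_{023}$, $\beta_{013}$ and $\beta_{012}$. The edges $01$, $12$, $23$ and $03$ cut this sphere into two discs, which are $\beta'$ and $\beta''$.
\end{proof}

\section{The differential on a square}\label{sec:square}

In this section we prove Theorem \ref{thmx:square}. We first compare the nullhomotopies of $2$ in the Adams resolution, then use them to expand the square of a sum, and finally apply Lemma \ref{lem:d2}.

\subsection{Nullhomotopies of \texorpdfstring{$2$}{2}}

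Let $R^\bullet = \map(S^{0,0},H^{[\bullet]})$, and choose a path $\gamma\colon 2\to0$ in $\Pi R^0$. Following our conventions, $\gamma_i\colon 2\to 0$ is the path in $\Pi R^n$ that comes from the $i$th factor of $H$. Set
\[
\kappa = \delta(\gamma_0,\gamma_1)\in\pi_1R^1 = \pi_{1,0}(H\otimes H).
\]
The next lemma is the known fact that $h_0+\rho h_1$ detects $2$ \cite[Remark 6.3]{IO20}. We include a proof.

\begin{lemma}\label{lem:kappa}
We have $\kappa = \tau_0+\rho\xi_1$.
\end{lemma}
\begin{proof}
For degree reasons, $\kappa = c\tau_0+\omega\xi_1$ with $c\in\F_2$ and $\omega\in k_1$. Let $C$ be the cofiber of $2\colon S^{0,0}\to S^{0,0}$, with projection $\partial\colon C\to S^{1,0}$. The path $\gamma$ extends the unit to a map $g\colon C\to H$, and $H^{\ast,\ast}(C)$ is free over $\M$ on $g$ and the class $e$ of $\partial$. The two maps $g\otimes1$ and $1\otimes g$ from $C$ to $H\otimes H$ are the extensions of the unit given by $\gamma_0$ and $\gamma_1$, so they differ by $\kappa\circ\partial$. Applying $\Sq^1$ or $\Sq^2$ to the second factor and multiplying, we find
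\[
\Sq^1g = ce,\qquad \Sq^2g = \omega e.
\]
As $\Sq^1$ is the Bockstein, $c=1$.

Now $\Sigma^2C$ is the suspension spectrum of the constant motivic space $\Sigma\R P^2$, on which $\tau g$ is a class in $H^{2,1}$. Cup squares vanish on a suspension, so
\[
0 = \Sq^2(\tau g) = \tau\Sq^2g+\tau\rho\Sq^1g = \tau(\omega+\rho)e.
\]
Therefore $\omega = \rho$.
\end{proof}

\subsection{Squaring a sum}

Fix $s$ odd and $w$ even, and set
\[
T = S^{s+1,w},\qquad X^\bullet = \map(T,H^{[\bullet]}),\qquad Y^\bullet = \map(T\otimes T,H^{[\bullet]}).
\]
Multiplication gives maps of cosimplicial spectra $\mu\colon X^\bullet\otimes X^\bullet\to Y^\bullet$ and $R^\bullet\otimes Y^\bullet\to Y^\bullet$. In particular, there are squaring functors $\Pi X^n\to\Pi Y^n$, which send an object $u$ to $u^2 = u\cdot u$ and a path $p$ to $p^2 = p\cdot p$.

\begin{lemma}\label{lem:sum}
For $0\leq i\leq n$, there are paths
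\[
\phi_i(u,v)\colon(u+v)^2\to u^2+v^2
\]
in $\Pi Y^n$, natural in $u,v\in\Pi X^n$, with the following properties.
\begin{enumerate}
\item An injection $f\colon[m]\to[n]$ carries $\phi_i(u,v)$ to $\phi_{f(i)}(f_\ast u,f_\ast v)$.
\item If $n\geq 1$, then $\delta(\phi_0(u,v),\phi_1(u,v)) = \kappa_{01}[u][v]$.
\item As paths $(u+v+z)^2\to u^2+v^2+z^2$, we have
\[
(\phi_i(u,v)+1)\circ\phi_i(u+v,z) = (1+\phi_i(v,z))\circ\phi_i(u,v+z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the parity of $s$ and $w$, we have $T\simeq L\otimes L$ for a motivic sphere $L$. The twist on $T\otimes T$ is then an even permutation of the factors of $L^{\otimes4}$. It is homotopic to the identity, since the invertible object $L^{\otimes 4}$ has an abelian automorphism group in the homotopy category. Fix such a homotopy. Together with the commutativity of $H^{[\bullet]}$, it gives a homotopy $\mu\circ\tw\simeq\mu$ of maps of cosimplicial spectra, where $\tw$ is the twist on $X^\bullet\otimes X^\bullet$.

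Using $\gamma_i$ for the last step, we obtain a homotopy
\[
\mu+\mu\circ\tw\;\simeq\;\mu+\mu\;\simeq\;2\cdot\mu\;\simeq\;0
\]
of maps $X^n\otimes X^n\to Y^n$. This induces a biadditive natural isomorphism
\[
c_i(u,v)\colon uv+vu\longrightarrow 2\cdot uv\xrightarrow{\ \gamma_i\cdot uv\ }0.
\]
Define $\phi_i(u,v)$ by expanding $(u+v)^2$ as $u^2+v^2+(uv+vu)$ and then applying $c_i(u,v)$.

(1)~~Every ingredient other than $\gamma_i$ is cosimplicial, and $f$ carries $\gamma_i$ to $\gamma_{f(i)}$.

(2)~~The two paths differ only in the step $\gamma_i\cdot uv$, so this follows from \eqref{eq:product}.

(3)~~Biadditivity gives
\[
c_i(u+v,z) = c_i(u,z)+c_i(v,z),\qquad c_i(u,v+z) = c_i(u,v)+c_i(u,z).
\]
Hence each side of (3) is the path that expands $(u+v+z)^2$ as
\[
u^2+v^2+z^2+(uv+vu)+(uz+zu)+(vz+zv)
\]
and then applies $c_i(u,v)+c_i(u,z)+c_i(v,z)$.
\end{proof}

\subsection{Computing the differential}

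We can now compare the two paths of \eqref{eq:routes} for a square.

\begin{thm}\label{thm:square}
If $x\in\Ext_F^{s,1,w}$ with $s$ odd and $w$ even, then $d_2(\Sq^0x) = (h_0+\rho h_1)x^2$.
\end{thm}
\begin{proof}
Choose $b\in\Pi X^1$ such that $[b]$ is a cocycle representing $x$, and choose a path $\alpha\colon b_{02}\to b_{01}+b_{12}$. Then $[b^2]$ represents $\Sq^0x$, and we may apply Lemma \ref{lem:d2} to $y = b^2$ and the path
\[
\beta = \phi_0(b_{01},b_{12})\circ\alpha^2\colon b_{02}^2\to b_{01}^2+b_{12}^2.
\]
By Lemma \ref{lem:sum}(1), its cofaces are $\beta_{ijk} = \phi_i(b_{ij},b_{jk})\circ\alpha_{ijk}^2$. Thus $\beta_{123}$ involves $\phi_1$, while the other three cofaces involve $\phi_0$.

In $\Pi X^3$, write $u = b_{01}$, $v = b_{12}$ and $z = b_{23}$, and let $\alpha',\alpha''\colon b_{03}\to u+v+z$ be as in \eqref{eq:routes}. Naturality of $\phi_0$, followed in the first case by Lemma \ref{lem:sum}(3), gives
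\begin{align*}
\beta' &= (\phi_0(u,v)+1)\circ\phi_0(u+v,z)\circ(\alpha')^2\\
&= (1+\phi_0(v,z))\circ\phi_0(u,v+z)\circ(\alpha')^2,\\
\beta'' &= (1+\phi_1(v,z))\circ\phi_0(u,v+z)\circ(\alpha'')^2.
\end{align*}
The paths $\alpha'$ and $\alpha''$ may differ, but their squares do not. Indeed, \eqref{eq:product} gives
\[
\delta((\alpha')^2,(\alpha'')^2) = \delta(\alpha',\alpha'')[b_{03}]+[b_{03}]\delta(\alpha',\alpha'') = 0,
\]
as $\pi_{\ast,\ast}H^{[3]}$ is a commutative $\F_2$-algebra. By Lemma \ref{lem:sum}(2), it follows that
\[
\delta(\beta',\beta'') = \delta(\phi_0(v,z),\phi_1(v,z)) = \kappa_{01}[b_{12}][b_{23}].
\]
By Lemma \ref{lem:kappa}, this cocycle represents $(h_0+\rho h_1)x^2$.
\end{proof}

\begin{remark}
The theorem is not limited to the classes $h_a$. Over $\R$, for example, it applies to the $\rho$-torsion classes $\tau^{2^{a-1}(4n+1)}h_a$ with $a\geq 1$, and recovers the further family of $d_2$-differentials in \cite[Section 7.4]{BCQ21}. Carried out in ordinary spectra, where $\kappa$ represents $h_0$, the same proof gives Adams' differentials.
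\tqed
\end{remark}

\section{The Hopf classes}\label{sec:hopf}

It remains to see that the target of $d_2(h_{a+1})$ is nonzero. This is an algebraic question, which reduces to one about the classical Steenrod algebra.

\subsection{A classical product}

Let $\Ext_\cl$ be the cohomology of the classical mod $2$ Steenrod algebra. The following is due to Adams \cite[Theorem 2.5.1]{Ada60}. We give the short verification for completeness.

\begin{lemma}\label{lem:classical}
If $a\geq3$, then $h_0h_a^2\neq0$ in $\Ext_\cl$.
\end{lemma}
\begin{proof}
We use the May spectral sequence \cite[Theorem 3.2.3]{Rav86}. Its $E_1$-page is $\F_2[h_{i,j}:i\geq1,\,j\geq0]$, where $h_{i,j}$ has homological degree $1$ and internal degree $2^j(2^i-1)$. The permanent cycle $h_{1,j}$ detects $h_j$, and $d_1h_{i,j} = \sum_{0<k<i}h_{k,j}h_{i-k,j+k}$.

A class that hits $h_{1,0}h_{1,a}^2$ must be quadratic of internal degree $2^{a+1}+1$. The monomials in this degree are the $h_{i,0}h_{k,l}$ with $l\geq1$ and $2^i+2^{k+l} = 2^{a+1}+2^l+2$. If $l\geq2$, then reduction modulo $4$ gives $i=1$, and we get the permanent cycle $h_{1,0}h_{1,a+1}$. If $l=1$, then $\{i,k+1\} = \{2,a+1\}$, and we get two monomials, with differentials
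\begin{align*}
d_1(h_{2,0}h_{a,1}) &= h_{1,0}h_{1,1}h_{a,1}+h_{2,0}\sum_{0<k<a}h_{k,1}h_{a-k,k+1},\\
d_1(h_{a+1,0}h_{1,1}) &= h_{1,1}\sum_{0<k\leq a}h_{k,0}h_{a+1-k,k}.
\end{align*}
The second is a nonzero multiple of $h_{1,1}$. The first is not divisible by $h_{1,1}$, as it contains $h_{2,0}h_{a-1,1}h_{1,a}$ and $a\geq3$. So the two are linearly independent, and only the permanent cycle remains on $E_2$ in this degree. Neither of them contains $h_{1,0}h_{1,a}^2$, which is therefore never hit.
\end{proof}

\subsection{The differentials}

We now deduce Theorem \ref{thmx:hopf}.

\begin{thm}\label{thm:hopf}
We have $d_2(h_{a+1}) = (h_0+\rho h_1)h_a^2$ for all $a\geq2$, and this class is nonzero when $a\geq3$.
\end{thm}
\begin{proof}
For $a\geq2$, the class $h_a$ has odd stem $2^a-1$ and even weight $2^{a-1}$. As $\Sq^0h_a = h_{a+1}$, the formula is Theorem \ref{thm:square} with $x = h_a$.

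Write $\F_2[\zeta_1,\zeta_2,\ldots]$ for the classical dual Steenrod algebra, with $\Delta\zeta_n = \sum_i\zeta_{n-i}^{2^i}\otimes\zeta_i$. By the formulas of Section \ref{ssec:resolution}, the assignments
\[
k_{>0}\mapsto0,\qquad\tau\mapsto1,\qquad\tau_i\mapsto\zeta_{i+1},\qquad\xi_i\mapsto\zeta_i^2
\]
define a map of Hopf algebroids from $(\M,\cA_\ast)$ to $(\F_2,\F_2[\zeta_1,\zeta_2,\ldots])$, forgetting weights. The induced ring map $\Ext_F\to\Ext_\cl$ sends $(h_0+\rho h_1)h_a^2$ to $h_0h_a^2$, which is nonzero for $a\geq3$ by Lemma \ref{lem:classical}.
\end{proof}

\begin{thebibliography}{BMMS86}

\bibitem[Ada58]{Ada58} J.~F. Adams, \emph{On the structure and applications of the Steenrod algebra}, Comment. Math. Helv. 32 (1958), 180--214.

\bibitem[Ada60]{Ada60} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem[BCQ21]{BCQ21} W.~Balderrama, D.~L. Culver and J.~D. Quigley, \emph{The motivic lambda algebra and motivic Hopf invariant one problem}, arXiv:2112.07479.

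\bibitem[Bau06]{Bau06} H.-J. Baues, \emph{The algebra of secondary cohomology operations}, Progress in Mathematics 239, Birkh\"auser, 2006.

\bibitem[Bou89]{Bou89} A.~K. Bousfield, \emph{Homotopy spectral sequences and obstructions}, Israel J. Math. 66 (1989), 54--104.

\bibitem[BMMS86]{BMMS86} R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Mathematics 1176, Springer, 1986.

\bibitem[BX23]{BX23} R.~Burklund and Z.~Xu, \emph{The Adams differentials on the classes $h_j^3$}, arXiv:2302.11869.

\bibitem[DI10]{DI10} D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. 14 (2010), 967--1014.

\bibitem[DI13]{DI13} D.~Dugger and D.~C. Isaksen, \emph{Motivic Hopf elements and relations}, New York J. Math. 19 (2013), 823--871.

\bibitem[DI17]{DI17} D.~Dugger and D.~C. Isaksen, \emph{Low-dimensional Milnor--Witt stems over $\R$}, Ann. K-Theory 2 (2017), 175--210.

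\bibitem[HK{\O}17]{HKO17} M.~Hoyois, S.~Kelly and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017), 3813--3849.

\bibitem[I{\O}20]{IO20} D.~C. Isaksen and P.~A. {\O}stv{\ae}r, \emph{Motivic stable homotopy groups}, in Handbook of Homotopy Theory, CRC Press, 2020.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017), 994--1084.

\bibitem[May26]{May26} J.~P. May, \emph{A brief note on the Hopf and Kervaire invariant one problems}, arXiv:2609.18942.

\bibitem[Mor99]{Mor99} F.~Morel, \emph{Suite spectrale d'Adams et invariants cohomologiques des formes quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 963--968.

\bibitem[Rav86]{Rav86} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

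\bibitem[Til17]{Til17} S.~Tilson, \emph{Squaring operations in the $RO(C_2)$-graded and real motivic Adams spectral sequences}, arXiv:1702.04632.

\bibitem[Voe03a]{Voe03a} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 1--57.

\bibitem[Voe03b]{Voe03b} V.~Voevodsky, \emph{Motivic cohomology with $\mathbf{Z}/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 59--104.

\bibitem[Wan67]{Wan67} J.~S.~P. Wang, \emph{On the cohomology of the mod-$2$ Steenrod algebra and the non-existence of elements of Hopf invariant one}, Illinois J. Math. 11 (1967), 480--490.

\end{thebibliography}

\end{document}
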